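\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
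\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\MD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}

\title{A H\"ormander theorem for path-dependent SDEs in Hilbert spaces and application to Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Functional It\=o calculus links path-dependent SDEs with Kolmogorov equations, provided that the Feynman-Kac functional is smooth. We show that degenerate noise produces this smoothness under H\"ormander's condition. We first consider coefficients which are smooth in the path for the supremum norm and only measurable in time. If the vertical Lie brackets of the diffusion coefficients span uniformly after a finite-dimensional projection, then the projected solution has a density. The density is smooth if the influence of the immediate past on the diffusion coefficients vanishes uniformly, at any rate. Without this condition it may belong to no $L^p_{\rm loc}$, $p>1$. We then allow brackets with the drift, for coefficients which are smooth in Dupire's sense. Finally, we obtain classical solutions of path-dependent Kolmogorov equations and a Clark-Ocone type formula for bounded Borel terminal data.
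\end{abstract}

\section{Introduction}

This paper proves a H\"ormander theorem for SDEs whose coefficients depend on the whole past of the solution, and applies it to the associated Kolmogorov equations.

Functional It\=o calculus was introduced in \cite{Dupire}, developed in \cite{CF10,CF13}, and extended to Hilbert spaces by Rosestolato \cite{Ros}. There it is shown that the Feynman-Kac functional of a path-dependent SDE solves a Kolmogorov equation and gives a Clark-Ocone formula, under the hypothesis that it is twice differentiable in the path. The hypothesis is checked for additive noise and twice differentiable data, and is left open for multiplicative noise. In \cite{Ros}, as in \cite{FZ,PW}, the regularity of the solution is inherited from the terminal value. For Markovian equations, regularity is instead created by the noise, and H\"ormander's theorem \cite{Hor,Mal} tells when.

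The probabilistic proof of that theorem uses two facts: the Jacobian of the flow is invertible, and the brackets transported by its inverse are semimartingales, to which Norris' lemma \cite{Norris} applies. Both fail in the presence of memory. The elliptic path-dependent case is treated in \cite{KS1}, and a class of degenerate delay equations in \cite{BM}. The two results closest to ours use rough paths. Chhaibi and Ekren \cite{CE} consider finitely many discrete delays. Ohashi, Russo and Shamarova \cite{ORS} define brackets by vertical derivatives, and prove smoothness of densities for coefficients which can be lifted to a Banach space of $L^p$ type. For Markovian equations, irregular dependence on time is studied in \cite{CM,Krylov}, and infinite-dimensional versions of the theorem are in \cite{BT,HM,GH}. To our knowledge, no bracket criterion is available for general smooth functionals of the path.

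Let $H$ be a separable Hilbert space, let $A$ generate a $C_0$-semigroup on $H$, and let $\pi\colon H\to\R^d$ be linear and bounded. We consider
\begin{equation}\label{sde}
dX_s=\big(AX_s+b(s,X)\big)ds+\sum_{i=1}^mV_i(s,X)\,dW^i_s\quad s\in[t,T],\qquad X_{t\wedge\cdot}=\bx_{t\wedge\cdot},
\end{equation}
with non-anticipative coefficients which are smooth for the supremum norm and measurable in time. Suppose that the vertical brackets of $V_1,\ldots,V_m$, projected by $\pi$, span $\R^d$ uniformly near time $T$. If $\dim H=\infty$, suppose also that the $V_i$ satisfy a compactness condition. Our main result (Theorem~\ref{main}) has three parts.
\begin{enumerate}[(i)]
\item The law of $\pi X_T$ has a density, whatever the form of the memory.
\item The density is smooth if the influence on $V_i(s,\cdot)$ of the path in $(s-\eta,s)$ tends to zero uniformly as $\eta\to0$. No rate is required, and no such condition is placed on $b$. Convolutions of the path with arbitrary Radon measures are covered.
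\item Without this uniformity the density can fail to be in $L^p_{\rm loc}$ for every $p>1$, already in $\R^3$.
\end{enumerate}
Vertical brackets with the drift cannot be added to this criterion (Example~\ref{exdrift}). One has to use the commutators of Dupire's operators, in which the horizontal and vertical derivatives do not commute. With these we prove the full parabolic H\"ormander theorem, for $A=0$ and coefficients which are smooth in Dupire's sense (Theorem~\ref{drift}). Under either smoothness criterion, $\varphi(t,\bx)=\E[g(\pi X^{t,\bx}_T)]$ is $C^\infty$ in the whole path $\bx$ for every bounded Borel $g$. When $A=0$ and the coefficients are continuous, it solves the Kolmogorov equation of \cite{Ros} (Theorem~\ref{kolm}). Our criteria do not include the semi-brackets of \cite{CE}, which describe noise arriving through a discrete delay.

The proof of Theorem~\ref{main} uses neither Norris' lemma nor rough paths. We shift the noise shortly before $T$ along many commutator loops, as in Chow's theorem, and let the loops share their parameters. They are placed at times where the coefficients nearly agree, which replaces regularity in time. One mixed derivative of $X_T$ in the parameters is then close to a bracket times a large identity matrix. Repeated differencing removes all terms of lower order, however much larger they are, and gives small-ball estimates of any order for the Malliavin matrix. The differencing is Weyl's, in the form of the decoupling inequality of \cite{CTV}. The proof of Theorem~\ref{drift} follows the reduction to iterated integrals of Kusuoka and Stroock \cite{KS2}, with the expansion centered at the terminal time.

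\bigskip
Section~\ref{s2} fixes the notation and collects the facts we need from Malliavin calculus. Section~\ref{s3} contains the main theorem, and Section~\ref{s4} deals with the drift. In Section~\ref{s5} we apply both results to Kolmogorov equations. In Section~\ref{s6} we check the assumptions for convolutions with Radon measures.

\section{Preliminaries}\label{s2}

\subsection{Notation}

Let $W$ be an $m$-dimensional Brownian motion on the canonical space, with completed natural filtration $\{\cF_t\}_{t\in[0,T]}$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\MD$ for the Malliavin derivative, and $\mathbb{D}^{k,p}$, $\mathbb{D}^\infty$ for the corresponding Sobolev spaces. If $h$ is in the Cameron-Martin space, we set $|h|_1:=\int_0^T|\dot h_s|ds$. The Lebesgue measure of a set $J$ is $|J|$.

We denote by $\BB$ the Banach space of c\`adl\`ag paths $[0,T]\to H$ with the supremum norm $|\cdot|_\infty$, and by $\WW$ the subspace of continuous paths. For a Banach space $Y$, $\cS(Y)$ is the space of functions $G\colon[0,T]\times\BB\to Y$ such that
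\begin{itemize}
\item $G(t,\bx)=G(t,\bx_{t\wedge\cdot})$, and $G(\cdot,\bx)$ is strongly measurable;
\item $G(t,\cdot)$ is $C^\infty$ in the Fr\'echet sense, and each differential $D^nG(t,\bx)$, $n\geq0$, is bounded by a polynomial in $|\bx|_\infty$, uniformly in $t$.
\end{itemize}
The \emph{vertical derivatives} of $G$ are
$$
\partial_x^nG(t,\bx)(v_1,\ldots,v_n):=D^nG(t,\bx)(v_1\one_{[t,T]},\ldots,v_n\one_{[t,T]})\qquad v_1,\ldots,v_n\in H.
$$
They are the derivatives at $0$ of the \emph{frozen} function $G^{t,\bx}(v):=G(t,\bx+v\one_{[t,T]})$, $v\in H$.

\subsection{The equation and its derivatives}

The following assumption is in force throughout the paper. Its second part is a form of the $\sigma^s$-sequential continuity used in \cite{Ros}.

\begin{assumption}\label{standing}
$A$ generates a $C_0$-semigroup on $H$. Each $G\in\{b,V_1,\ldots,V_m\}$ belongs to $\cS(H)$ and, for every $n\geq1$,
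\begin{enumerate}[(i)]
\item $D^nG$ is bounded;
\item\label{seq} if $\{\bu_j\}$ is bounded in $\BB$ and converges pointwise to $0$, then the multilinear maps $D^nG(t,\bx)(\bu_j,\cdot,\ldots,\cdot)$ converge to $0$ in norm, for each $(t,\bx)$.
\end{enumerate}
\end{assumption}

Let $\bx^t$ be the path equal to $\bx$ on $[0,t]$ and to $e^{(\cdot-t)A}\bx(t)$ on $[t,T]$. Equation \eqref{sde} has a unique mild solution $X^{t,\bx}\in\bx^t+\WW$, by the contraction principle and the factorization inequality (see \cite{DZ})
\begin{equation}\label{max}
\E\sup_{s\in[a,a']}\Big|\int_a^se^{(s-r)A}\Phi_r\,dW^i_r\Big|^p\leq C(a'-a)^{p/2-1}\int_a^{a'}\E|\Phi_r|^pdr\qquad p>2.
\end{equation}
Let $X^{t,\bx,h}$ be the solution with $dW$ replaced by $dW+\dot h\,ds$. It equals $X^{t,\bx}(W+h)$ a.s. We write $\partial_\bu$ and $\partial_h$ for derivatives in the initial path and in the shift.

\begin{lemma}\label{reg}
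Let $p\geq2$.
\begin{enumerate}[(i)]
\item On every finite-dimensional space of parameters $(\bx,h)$, $X^{t,\bx,h}$ is $C^\infty$ in $L^p(\Omega,\BB)$ and has a version which is $C^\infty$ for each $\omega$. Its derivatives solve the formally differentiated equations and, for $j+k\geq1$,
\begin{equation}\label{der}
\big\|\,|\partial_{\bu_1}\cdots\partial_{\bu_j}\partial_{h_1}\cdots\partial_{h_k}X^{t,\bx,h}|_\infty\big\|_p\leq C\prod_l|\bu_l|_\infty\prod_l|h_l|_1.
\end{equation}
The constant is uniform in $t$ and for bounded $|\bx|_\infty$, $|h|_1$. It does not depend on $\bx$ if the $V_i$ are bounded.
\item For $G\in\cS(\R)$, $\partial_{\bu_1}\cdots\partial_{\bu_j}G(s,X^{t,\bx})\in\mathbb{D}^\infty$. Each of its Sobolev norms is at most $C\prod_l|\bu_l|_\infty$, uniformly in $t,s$ and for bounded $|\bx|_\infty$.
\item If $R\in\mathbb{D}^{1,p}$ and $\|\partial_hR\|_p\leq M|h|_1$ whenever $\dot h$ is supported in $[a,T]$, then $\big\|\,|\MD R|_{L^2(a,T)}\big\|_p\leq M\sqrt{m(T-a)}$.
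\end{enumerate}
\end{lemma}
\begin{proof}
(i) This is the usual argument. Each formal derivative solves a linear equation with the bounded coefficients $Db$, $DV_i$. The forcing term is a sum of multilinear expressions in derivatives of lower order, in which each $h_l$ occurs once, either in such a derivative or as $\dot h_l\,ds$. So \eqref{der} follows by induction from \eqref{max} and Gronwall's lemma for the measure $(1+|\dot h_s|)ds$. The same estimate, applied to the quadratic Taylor remainders, shows that the formal derivatives are derivatives in $L^p$. Kolmogorov's criterion gives the smooth version.

(ii)+(iii) Divide $[a,T]$ into $2^N$ equal intervals. The normalized indicators of these intervals, in each of the $m$ components, are the derivatives of an orthonormal family $\{h_l\}$ with $\sum_l|h_l|_1^2=m(T-a)$. If $\|\partial_{h_{l_1}}\cdots\partial_{h_{l_k}}R\|_p\leq M\prod_i|h_{l_i}|_1$, Minkowski's inequality gives
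$$
\Big\|\Big(\sum_{l_1,\ldots,l_k}|\partial_{h_{l_1}}\cdots\partial_{h_{l_k}}R|^2\Big)^{1/2}\Big\|_p\leq M(m(T-a))^{k/2}.
$$
Letting $N\to\infty$ with $k=1$ proves (iii). For (ii), take $a=0$ and use \eqref{der}. By the Cameron-Martin formula, conditioning on the dyadic increments of $W$ commutes with each $\partial_{h_l}$. The conditional expectations of the variable in (ii) are therefore bounded in $\mathbb{D}^{k,p}$ uniformly in $N$, and \cite[Lemma 1.5.3]{Nualart} applies.
\end{proof}

The smallest eigenvalue of the Malliavin matrix of $\pi X_T^{t,\bx}$ is the square of
$$
\sigma^{t,\bx}:=\min_{\xi\in\R^d,\ |\xi|=1}\big|\MD(\xi\cdot\pi X_T^{t,\bx})\big|_{L^2([0,T],\R^m)}.
$$

\begin{definition}
Equation \eqref{sde} is \emph{nondegenerate} if, for all $p,\tau,R>0$,
$$
\sup\big\{\E[(\sigma^{t,\bx})^{-p}]\colon t\leq T-\tau,\ |\bx|_\infty\leq R\big\}<\infty.
$$
\end{definition}

We use two classical results from \cite[Section 2.1]{Nualart}, with $F=\pi X_T^{t,\bx}$. If $\sigma^{t,\bx}>0$ a.s., then $F$ has a density. If $\sigma^{t,\bx}$ has all negative moments, then the density is in the Schwartz class and, for $Z\in\mathbb{D}^\infty$, $g\in C_b^\infty(\R^d)$ and any multi-index $\gamma$,
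\begin{equation}\label{ibp}
|\E[\partial^\gamma g(F)Z]|\leq C\|g(F)\|_2\|Z\|_{\mathbb{D}^{|\gamma|,4}}.
\end{equation}
Here $C$ depends on finitely many Sobolev norms of $F$ and negative moments of $\sigma^{t,\bx}$.

Finally, let $t\leq a<T$. Keeping only the derivatives $\MD_s$ with $s>a$, and using the flow property and the independence of the increments, we get
\begin{equation}\label{cond}
\PP(\sigma^{t,\bx}\leq\eps)\leq\E\big[\PP(\sigma^{a,\by}\leq\eps)|_{\by=X^{t,\bx}_{a\wedge\cdot}}\big]\qquad\forall\eps\geq0.
\end{equation}

\section{A path-dependent H\"ormander theorem}\label{s3}

For vector fields $Z_1,\ldots,Z_m$ on $H$ and a word $I=(i_1,\ldots,i_k)\in\{1,\ldots,m\}^k$, let $Z_I:=[Z_{i_1},[Z_{i_2},\ldots,[Z_{i_{k-1}},Z_{i_k}]\ldots]]$ and $|I|:=k$. The \emph{vertical bracket} $V_I(s,\bx)$ is $Z_I(0)$ for the frozen fields $Z_i=V_i^{s,\bx}$.

\begin{assumption}\label{hor}
There exist $\ell\geq1$, $c_0>0$, $\delta_0\in(0,T/2)$ and a compact set $\cK\subset H$ such that
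\begin{enumerate}[(i)]
\item $\max_{|I|\leq\ell}|\xi\cdot\pi V_I(s,\bx)|\geq c_0|\xi|$ for all $\xi\in\R^d$, $s\in[T-\delta_0,T]$, $\bx\in\BB$;
\item $\partial_x^nV_i(s,\bx)(v_1,\ldots,v_n)\in\cK$ for all $i,s,\bx$, all $0\leq n<\ell$, and $|v_1|,\ldots,|v_n|\leq1$.
\end{enumerate}
\end{assumption}

If $\dim H<\infty$, part (ii) only asks that the $V_i$ be bounded. To measure the influence of the immediate past we define, for $0<\eta\leq\delta_0$ and $s\in[T-\delta_0,T]$,
$$
\mathfrak m_\eta(s,\bx):=\sup\big|D^nV_i(s,\bx)(\bu_1,\ldots,\bu_n)-\partial_x^nV_i(s,\bx)(\bu_1(s),\ldots,\bu_n(s))\big|.
$$
The supremum is over $i$, $1\leq n<\ell$, and $\bu_1,\ldots,\bu_n$ in the unit ball of $\WW$ vanishing on $[0,s-\eta]$. It is $0$ if $\ell=1$.

\begin{assumption}\label{mem}
$\mathfrak m_\eta(s,\bx)\to0$ as $\eta\to0$, uniformly in $s\in[T-\delta_0,T]$ and $\bx\in\BB$.
\end{assumption}

We can now state the main result.

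\begin{theorem}\label{main}
Suppose that Assumption~\ref{hor} holds.
\begin{enumerate}[(i)]
\item For all $t<T$ and $\bx\in\BB$, the law of $\pi X_T^{t,\bx}$ is absolutely continuous.
\item If Assumption~\ref{mem} also holds, then \eqref{sde} is nondegenerate. In particular, the density belongs to the Schwartz class.
\item Assumption~\ref{mem} cannot be omitted from (ii). There are coefficients on $H=\R^3$, continuous on $[0,T]\times\WW$, with $A=0$ and $\pi=\operatorname{Id}$, for which the density of $X_T^{0,0}$ is in no $L^p_{\rm loc}$, $p>1$.
\end{enumerate}
\end{theorem}

\begin{remark}
A bracket condition at the initial point would not be enough, because memory can erase earlier noise. The solution of $dX_s=\one_{[0,1]}(s)dW_s-\one_{(1,2]}(s)X_1ds$ satisfies $X_2=0$.
\end{remark}

We prepare the proof with three lemmas. The first shows that only the uniformity in Assumption~\ref{mem} is a restriction.

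\begin{lemma}\label{pointwise}
For each $(s,\bx)$, $\mathfrak m_\eta(s,\bx)\to0$ as $\eta\to0$. The functions $\partial_x^nV_i(\cdot,\bx)(v_1,\ldots,v_n)$ and $\mathfrak m_\eta(\cdot,\bx)$ are measurable.
\end{lemma}
\begin{proof}
By non-anticipativity and multilinearity, the difference defining $\mathfrak m_\eta$ is a sum of $n$ values of $D^nV_i(s,\bx)$ at arguments of norm at most $1$. In each of them, one argument is of the form $\bu_l\one_{[0,s)}$, which vanishes outside $(s-\eta,s)$. The first claim follows from Assumption~\ref{standing}(\ref{seq}). The same assumption allows us to compute vertical derivatives by approximating $\one_{[s,T]}$ with $\one_{[\lfloor js\rfloor/j,T]}$, so they are measurable. The supremum can be restricted to paths $\psi(\cdot-s)$, with $\psi$ in a countable set.
\end{proof}

Given integers $k,K\geq1$, let $\cA:=\{1,\ldots,K\}^{k-1}$, with elements $\alpha=(\alpha_2,\ldots,\alpha_k)$. If $k=1$, $\cA$ has one element. We use parameters
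$$
y=(y^1,y^2,\ldots,y^k)\in\R^{\cA}\times(\R^K)^{k-1},\qquad Q:=[0,1]^{\cA}\times([0,1]^K)^{k-1}.
$$
Let $\nabla_1$ be the gradient in $y^1$. To $f\in C^k(Q)$ we associate the square matrix
$$
M_f(y):=\Big(\partial_{y^1_\alpha}\partial_{y^2_{\beta_2}}\cdots\partial_{y^k_{\beta_k}}f(y)\Big)_{\alpha,\beta\in\cA}.
$$
The next lemma requires no bound on the other derivatives of $f$.

\begin{lemma}\label{sublevel}
Let $q>0$ and $K\geq qk2^k$. Suppose that $\rho\neq0$ and that $|M_f(y)-\rho\operatorname{Id}|\leq|\rho|/2$ on $Q$, in operator norm. Then, with $C=C(k,K,q)$,
$$
\big|\{y\in Q\colon|\nabla_1f(y)|\leq\eps\}\big|\leq C(\eps/|\rho|)^q\qquad\forall\eps>0.
$$
\end{lemma}
\begin{proof}
Call the set $B$. We may assume $\eps<|\rho|/2$. Then $B$ is empty if $k=1$. Let $k\geq2$. Choose independently and uniformly one point $y^1$, and two points $y^{j,0},y^{j,1}$ for each $j\geq2$. By $k-1$ applications of the Cauchy-Schwarz inequality, $|B|^{2^{k-1}}$ is at most the probability that all the corners $(y^1,y^{2,\iota_2},\ldots,y^{k,\iota_k})$, $\iota_j\in\{0,1\}$, lie in $B$.

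Set $z_j:=y^{j,1}-y^{j,0}$. The alternating sum of $\nabla_1f$ over the corners is $\overline M(z_2\otimes\cdots\otimes z_k)$, where $\overline M$ is an average of values of $M_f$. Its norm is at least $\frac12|\rho|\prod_j|z_j|$. If all corners are in $B$, then $|z_j|\leq(2^k\eps/|\rho|)^{1/(k-1)}$ for some $j$. This has probability at most $C(\eps/|\rho|)^{K/(k-1)}$.
\end{proof}

\begin{lemma}\label{loops}
For each word $I$ of length $k$ and each $K$, there is a linear map $y\mapsto u^y\in L^\infty([0,1],\R^m)$ with the following property. For any $Z_1,\ldots,Z_m\in C_b^\infty(H,H)$, the solution of $\dot v=\sum_iZ_i(v)u^y_i$, $v(0)=0$, satisfies
\begin{equation}\label{loop}
v^y(1)=\Big(\sum_{\alpha\in\cA}y^1_\alpha y^2_{\alpha_2}\cdots y^k_{\alpha_k}\Big)Z_I(0)+O(|y|^{k+1}).
\end{equation}
\end{lemma}
\begin{proof}
For $s\in\R^k$, define by composition of flows
$$
\Psi_k:=e^{s_kZ_{i_k}},\qquad\Psi_j:=\Psi_{j+1}^{-1}\circ e^{-s_jZ_{i_j}}\circ\Psi_{j+1}\circ e^{s_jZ_{i_j}}.
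$$
The map $\Psi_1$ is the identity when some $s_j$ vanishes, and the classical commutator formula (see \cite{MM}) gives $\Psi_1(v)=v+s_1\cdots s_k(Z_I(v)+O(|s|))$. It is generated by a piecewise constant control which is linear in $s$. Concatenate these controls over $\alpha\in\cA$, with $s=(y^1_\alpha,y^2_{\alpha_2},\ldots,y^k_{\alpha_k})$, and rescale time to $[0,1]$.
\end{proof}

Let $S$ be a nonempty set of at most $k$ coordinates of $y$, let $\partial^S$ be the corresponding mixed derivative, and put $v^S:=\partial^Sv^y|_{y=0}$. Since $u^0=0$,
\begin{equation}\label{vS}
v^S(\theta)=\sum_{j\in S}\sum_{i}\sum_{P}\int_0^\theta D^{\#P}Z_i(0)\big((v^B(\theta'))_{B\in P}\big)\,\partial_ju_i(\theta')\,d\theta',
\end{equation}
where $P$ runs over the partitions of $S\setminus\{j\}$. The empty partition contributes $Z_i(0)$.

The following estimate gives both (i) and (ii) of Theorem~\ref{main}.

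\begin{proposition}\label{key}
Suppose that Assumption~\ref{hor} holds, and let $q>d$, $p\geq1$. There exist $\kappa\in(0,1)$, $\delta_1\in(0,\delta_0\wedge1]$ and $C$ with the following property. Let $0<\eta\leq\delta\leq\delta_1$, $a=T-\delta$, $|\bx|_\infty\leq\delta^{-1/2}$, and suppose that
\begin{equation}\label{half}
\big|\{s\in[a,T]\colon\mathfrak m_\eta(s,\bx^a)\leq\kappa\}\big|\geq\delta/2.
\end{equation}
Then
\begin{equation}\label{keyest}
\PP(\sigma^{a,\bx}\leq\eps)^2\leq C\big(\delta^p+\eps^{q-d}\eta^{-\ell q/2}\big)\qquad\forall\eps\in(0,1).
\end{equation}
\end{proposition}
\begin{proof}
Fix $K\geq q\ell2^\ell$. We may take $\cK$ convex and symmetric. Consider \eqref{vS} for a word of length at most $\ell$ and any frozen fields $Z_i=V_i^{s,\by}$. By induction on $\#S$, all the vectors $v^S(\theta)$ and $D^{\#P}Z_i(0)((v^B)_{B\in P})$ lie in a fixed multiple $\cK'$ of $\cK$. The number $\kappa$ will be chosen at the end of Step 2. Given $\kappa$, we take $\delta_1$ so small that
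\begin{equation}\label{semi}
|e^{sA}v-v|\leq\kappa\qquad\forall s\leq\delta_1,\ v\in\cK'.
\end{equation}

\smallskip
\emph{\underline{Step 1.}} We choose the times at which the noise is shifted. Restricted to $(\cK')^n$, the maps $\partial_x^nV_i(s,\by)$, $n<\ell$, are uniformly Lipschitz and take values in a fixed compact set. By the Arzel\`a-Ascoli theorem, the possible collections $(\partial_x^nV_i(s,\by))_{i,n}$ can be divided into a finite number $N(\kappa)$ of Borel classes of diameter at most $\kappa$ in the uniform norm. Also, $[a,T]$ is covered by at most $2\delta/\eta$ intervals of length $\eta$. By \eqref{half}, there is a measurable set $J\subset[a,T]$ such that
\begin{enumerate}[(a)]
\item $J$ has diameter at most $\eta$ and $|J|\geq\eta/(4N(\kappa))$;
\item $\mathfrak m_\eta(s,\bx^a)\leq\kappa$ for $s\in J$;
\item the collections $(\partial_x^nV_i(s,\bx^a))_{i,n}$, $s\in J$, belong to the same class.
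\end{enumerate}
Fix $s_*\in J$, and let $Z_i:=V_i^{s_*,\bx^a}$. By Assumption~\ref{hor}(i), the unit sphere of $\R^d$ is covered by the sets
$$
\Sigma_I:=\{\xi\colon|\xi|=1,\ |\xi\cdot\pi Z_I(0)|\geq c_0\},\qquad|I|\leq\ell.
$$
It is therefore enough to prove \eqref{keyest} for each of the events
$$
\Omega_I:=\big\{\exists\xi\in\Sigma_I\colon|\MD(\xi\cdot\pi X^{a,\bx}_T)|_{L^2}\leq\eps\big\}.
$$
Fix $I$, of length $k$, and take $u^y$ from Lemma~\ref{loops}. Define
$$
r:=|J|^{1/2},\qquad\vartheta(s):=\frac{|J\cap[0,s]|}{|J|},\qquad h_y(s):=r\int_0^{\vartheta(s)}u^y(\theta)d\theta,\qquad X^y:=X^{a,\bx,h_y}.
$$
Then $r\leq\sqrt\delta$, $|\dot h_y|_{L^2}\leq C|y|$ and $|h_y|_1\leq Cr|y|$.

\smallskip
\emph{\underline{Step 2.}} We compare the derivatives of $X^y$ with those of $v^y$. In this step the constants do not depend on $\kappa$. For $\#S\leq k$, put $U^S:=r^{-\#S}\partial^SX^y$. Differentiating the equation gives
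\begin{equation}\label{US}
U^S_s=N^S_s+\sum_{j\in S}\sum_i\sum_P\int_a^se^{(s-s')A}D^{\#P}V_i(s',X^y)\big((U^B)_{B\in P}\big)\,\partial_ju_i(\vartheta(s'))\,d\vartheta(s'),
\end{equation}
with $P$ as in \eqref{vS} and
$$
r^{\#S}N^S_s:=\int_a^se^{(s-s')A}\Big(\partial^S[b(s',X^y)]\,ds'+\sum_i\partial^S[V_i(s',X^y)]\,(dW^i_{s'}+\dot h^i_y(s')ds')\Big).
$$
By \eqref{max} and \eqref{der}, the paths $N^S$, $X^y-\bx^a$, and each of their derivatives in $y$, have norm at most $C\sqrt\delta$ in $L^{2p}(\Omega,\BB)$, uniformly on $Q$. For $X^y-\bx^a$ we have used $|\bx|_\infty\leq\delta^{-1/2}$ and the boundedness of the $V_i$. The supremum of a smooth function on $Q$ is bounded by the integrals of finitely many of its derivatives. Hence the event
$$
\Omega_*:=\Big\{\sup_{y\in Q}\Big(|X^y-\bx^a|_\infty+\sum_S|N^S|_\infty\Big)\leq\kappa\Big\}
$$
satisfies $\PP(\Omega_*^c)\leq C\kappa^{-2p}\delta^p$.

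We claim that, on $\Omega_*$,
\begin{equation}\label{claim}
|U^S_s-v^S(\vartheta(s))|\leq C\kappa\qquad\forall s\in[0,T],\ y\in Q.
\end{equation}
Assume this for all nonempty proper subsets $B$ of $S$. Then $|U^B|_\infty\leq C$. The paths $U^B$ are continuous and vanish up to time $\inf J$, hence on $[0,s-\eta]$ when $s\in J$. For such $s$, and $n=\#P<\ell$,
\begin{align*}
D^nV_i(s,X^y)\big((U^B)_B\big)&=D^nV_i(s,\bx^a)\big((U^B)_B\big)+O(\kappa)&&\text{by definition of }\Omega_*,\\
&=\partial_x^nV_i(s,\bx^a)\big((U^B_s)_B\big)+O(\kappa)&&\text{by (b)},\\
&=\partial_x^nV_i(s,\bx^a)\big((v^B(\vartheta(s)))_B\big)+O(\kappa)&&\text{by induction},\\
&=D^nZ_i(0)\big((v^B(\vartheta(s)))_B\big)+O(\kappa)&&\text{by (c)}.
\end{align*}
The measure $d\vartheta$ is a probability carried by $J$. We insert the last expression in \eqref{US}, remove the semigroup by \eqref{semi}, and change variable to $\theta=\vartheta(s')$. Comparison with \eqref{vS} proves \eqref{claim}.

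For $\xi\in\Sigma_I$, let $f_\xi(y):=\xi\cdot\pi X^y_T$ and $\rho_\xi:=r^k\,\xi\cdot\pi Z_I(0)$. By \eqref{loop} and \eqref{claim} at $s=T$, on $\Omega_*$ we have $|M_{f_\xi}(y)-\rho_\xi\operatorname{Id}|\leq C\kappa r^k$ for all $y\in Q$. We choose $\kappa$ so that $C\kappa\leq c_0/2$ for each of the finitely many words. On $\Omega_*$, Lemma~\ref{sublevel} then applies to every $f_\xi$, with $|\rho_\xi|\geq c_0r^\ell$.

\smallskip
\emph{\underline{Step 3.}} The Cameron-Martin formula and the Cauchy-Schwarz inequality give $\PP(\Omega_I)^2\leq C\,\PP(W+h_y\in\Omega_I)$ for $y\in Q$. For each $y$, a.s., the derivative of $\pi X^y_T$ in $y^1_\alpha$ is the scalar product of $\MD(\pi X_T^{a,\bx})(W+h_y)$ with $\partial_{y^1_\alpha}\dot h_y$. The latter is bounded in $L^2$. Integrating over $y\in Q$, we find
$$
\PP(\Omega_I)^2\leq C\,\E\big|\{y\in Q\colon\exists\xi\in\Sigma_I,\ |\nabla_1f_\xi(y)|\leq C\eps\}\big|.
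$$
On $\Omega_*$, \eqref{claim} gives $|\nabla_1X^y_T|\leq C$. So, after enlarging $C$, we can restrict $\xi$ to an $\eps$-net of $\Sigma_I$ with at most $C\eps^{-d}$ points. By Lemma~\ref{sublevel},
$$
\PP(\Omega_I)^2\leq C\,\PP(\Omega_*^c)+C\eps^{-d}(\eps r^{-\ell})^q.
$$
Since $r^2\geq\eta/(4N(\kappa))$, this is \eqref{keyest}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
By the moment bounds for $X$, we have $\PP(|X^{t,\bx}|_\infty>\delta^{-1/2})\leq C_p\delta^p$ for every $p$, uniformly in $t$ and for bounded $|\bx|_\infty$.

(i) Fix $q>d$, $p=2$, and $\delta\leq\delta_1\wedge(T-t)$. By Lemma~\ref{pointwise}, each path $\by$ satisfies \eqref{half} for some $\eta>0$, which depends on $\by$. The constant in \eqref{keyest} does not depend on $\eta$. Letting $\eps\to0$, we get $\PP(\sigma^{a,\by}=0)\leq C\delta$ whenever $|\by|_\infty\leq\delta^{-1/2}$. By \eqref{cond}, $\PP(\sigma^{t,\bx}=0)\leq C\delta$. Since $\delta$ is arbitrary, $\sigma^{t,\bx}>0$ a.s.

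(ii) Take $\eta=\delta=\eps^{1/\ell}$. For small $\eps$, \eqref{half} holds for all paths, by Assumption~\ref{mem}. Then \eqref{cond} and \eqref{keyest} give
$$
\PP(\sigma^{t,\bx}\leq\eps)^2\leq C\big(\eps^{p/\ell}+\eps^{q/2-d}\big),
$$
uniformly for $t\leq T-\tau$ and $|\bx|_\infty\leq R$. The exponents $p,q$ are arbitrarily large.

(iii) Let $T=2$, $m=2$, and $\tau_n:=e^{-n^3}$. Take a smooth $\chi\colon\R\to[0,1]$ supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. Take a smooth $\beta$ supported in $(1,2)$, with integral $1$. Writing $\bx=(\bx_1,\bx_2,\bx_3)$, set
$$
\psi(s,\bx):=\sin\bx_1(s)-\sum_{n\geq1}\chi\big(\bx_2(s\wedge1)-n\big)\sin\bx_1\big((s-\tau_n)^+\big),
$$
$$
V_1:=e_1,\qquad V_2:=e_2+\psi e_3,\qquad b(s,\bx):=-\beta(s)\bx_3(s\wedge1)e_3.
$$
Locally in $\bx$, at most one term of the sum is nonzero. Hence Assumption~\ref{standing} holds and $|\psi|\leq2$. For every $s>0$,
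$$
V_{(1,2)}(s,\bx)=\cos(\bx_1(s))e_3,\qquad V_{(1,1,2)}(s,\bx)=-\sin(\bx_1(s))e_3,
$$
so Assumption~\ref{hor} holds with $\ell=3$.

The drift cancels the value of the third component at time $1$. Thus $X_T^{0,0}=(W^1_2,W^2_2,\zeta)$, with $\zeta=\int_1^2\psi(s,X)dW^2_s$. On $\Omega_n:=\{|W^2_1-n|\leq\frac14\}\in\cF_1$, the integrand is $\sin W^1_s-\sin W^1_{s-\tau_n}$. It follows that $\E[\one_{\Omega_n}\zeta^2]\leq\tau_n$, and so $\PP(\Omega_n\cap\{|\zeta|>\tau_n^{1/4}\})\leq\tau_n^{1/2}$. On the other hand, $\PP(\Omega_n\cap\{|W^1_2|\leq1,\ |W^2_2|\leq1\})\geq ce^{-2n^2}$. The box $[-1,1]^2\times[-\tau_n^{1/4},\tau_n^{1/4}]$ therefore has probability at least $ce^{-2n^2}-e^{-n^3/2}$, while its volume is $8e^{-n^3/4}$. By H\"older's inequality, the density is not in $L^p([-1,1]^3)$ for any $p>1$.
\end{proof}

\section{Brackets with the drift}\label{s4}

In this section $A=0$. We say that $G\in\cS(Y)$ has \emph{horizontal derivative} $\cD G\in\cS(Y)$ if
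$$
G(s',\bx_{s\wedge\cdot})-G(s,\bx)=\int_s^{s'}\cD G(r,\bx_{s\wedge\cdot})dr\qquad\forall s\leq s',\ \bx\in\BB.
$$
We call $G$ \emph{Dupire-smooth} if $\cD$ and $\partial_x$ can be applied to it any number of times, in any order, always giving elements of the spaces $\cS$. An example is $g(s,\bx(s),\int_0^sk(s,r,\bx(r))dr)$, where $g,k$ are smooth and their derivatives have polynomial growth.

Suppose that $b,V_1,\ldots,V_m$ are Dupire-smooth. Put $V_0:=b-\frac12\sum_i\partial_xV_i(V_i)$ and
$$
\cL_0G:=\cD G+\partial_xG(V_0),\qquad\cL_iG:=\partial_xG(V_i)\quad i=1,\ldots,m.
$$
These operators preserve Dupire-smoothness. For a word $w=(w_1,\ldots,w_k)$ in $\{0,\ldots,m\}$, possibly empty, let $\|w\|$ be $k$ plus the number of zeros in $w$. For $i\geq1$, set
$$
\cL_w:=\cL_{w_1}\cdots\cL_{w_k},\qquad\cL_{[w,i]}:=[\cL_{w_1},[\cL_{w_2},\ldots,[\cL_{w_k},\cL_i]\ldots]],\qquad\hat\pi(s,\bx):=\pi\bx(s).
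$$

\begin{assumption}\label{hor2}
$A=0$, and $b,V_1,\ldots,V_m$ are Dupire-smooth. There exist $\ell\geq1$ and $c_0>0$ such that, for all $\xi\in\R^d$ and all $\bx\in\BB$ continuous at $T$,
$$
\max_{i\geq1,\ \|w\|<\ell}\big|\xi\cdot(\cL_{[w,i]}\hat\pi)(T,\bx)\big|\geq c_0|\xi|.
$$
\end{assumption}

For Markovian coefficients this is the uniform parabolic H\"ormander condition. With memory, it differs from the condition on the frozen fields $V_0^{s,\bx},\ldots,V_m^{s,\bx}$, because $\cD$ and $\partial_x$ do not commute.

\begin{example}\label{exdrift}
Let $m=1$, $V_1=e_1$, $\pi=\operatorname{Id}$.

In $\R^2$, take $b(s,\bx)=(0,\int_0^s\bx_1(r)dr)$. The frozen fields are constant, so their brackets vanish. However, $[\cL_0,[\cL_0,\cL_1]]\hat\pi=e_2$, and Assumption~\ref{hor2} holds.

In $\R^3$, take $b(s,\bx)=(0,\bx_1(s),\bx_2(s)-\int_0^s\bx_1(r)dr)$. The frozen fields satisfy $[V_1,V_0]=e_2$ and $[[V_1,V_0],V_0]=e_3$, so they fulfil the classical parabolic condition uniformly. Yet the third component of $X$ is deterministic.
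\end{example}

\begin{theorem}\label{drift}
Under Assumption~\ref{hor2}, equation \eqref{sde} is nondegenerate.
\end{theorem}

We need two known facts. The first is the functional It\=o formula (\cite{Dupire,CF10}; in Hilbert spaces, \cite[Theorem 3.8]{Ros} after localization). With $W^0_s:=s$, it reads, for Dupire-smooth $G$,
\begin{equation}\label{ito}
dG(s,X)=\sum_{j=0}^m\cL_jG(s,X)\circ dW^j_s.
\end{equation}
The second concerns the iterated Stratonovich integrals $B^w_\tau$ of $(\tau,B_\tau)$, where $B$ is a Brownian motion and $B^\emptyset=1$. \emph{The smallest eigenvalue $\lambda$ of the Gram matrix of $(B^w)_{\|w\|<\ell}$ in $L^2(0,1)$ has all negative moments.} This follows from \cite[Theorem A.6]{KS2}, or by iterating Norris' lemma, together with \cite[Lemma 2.3.1]{Nualart}.

\begin{proof}[\textbf{Proof of Theorem~\ref{drift}}]
Let $X=X^{t,\bx}$, with $t\leq T-\tau$ and $|\bx|_\infty\leq R$. Let $\delta\leq\tau\wedge1$ and $a=T-\delta$. Consider formal series in noncommuting letters $\mathsf g_0,\ldots,\mathsf g_m$, graded by $\|\cdot\|$. Write $[\,\cdot\,]_N$ for the truncation to degree at most $N$. Let $\mathsf S_{s,s'}=\sum_w\mathsf S^w_{s,s'}\mathsf g_w$ be the series of iterated Stratonovich integrals of $(W^0,\ldots,W^m)$ over $[s,s']$.

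Iterating \eqref{ito}, we get
\begin{equation}\label{taylor}
G(T,X)=\sum_{\|w\|\leq N}\mathsf S^w_{a,T}\,\cL_wG(a,X)+R_N(G).
\end{equation}
After conversion to It\=o form, $R_N(G)$ is a finite sum of iterated integrals over $[a,T]$, of degree at least $N+1$, with innermost integrands of the form $\cL_{w'}G(s,X)$. So $\|R_N(G)\|_p\leq C\delta^{(N+1)/2}$. A derivative $\partial_h$ either acts on this integrand or replaces one $dW$ by $\dot h\,ds$. By \eqref{der}, $\|\partial_hR_N(G)\|_p\leq C\delta^{N/2}|h|_1$. Then Lemma~\ref{reg}(iii) gives
\begin{equation}\label{rem}
\big\|\,|\MD R_N(G)|_{L^2(a,T)}\big\|_p\leq C\delta^{(N+1)/2}.
\end{equation}

Define the $\cF_a$-measurable linear map $\Lambda$ by $\Lambda(\mathsf g_w):=\cL_w\hat\pi(a,X)$. Then \eqref{taylor} says that $\pi X_T=\Lambda[\mathsf S_{a,T}]_\ell+R_\ell(\hat\pi)$. For $s\in(a,T)$ and $i\geq1$, Chen's identity gives
$$
\MD^i_s\mathsf S_{a,T}=\mathsf S_{a,s}\,\mathsf g_i\,\mathsf S_{s,T}=\mathsf S_{a,T}\big(\mathsf S_{s,T}^{-1}\,\mathsf g_i\,\mathsf S_{s,T}\big).
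$$
The series $\mathsf S_{s,T}^{-1}$ is that of the reversed path, and it is the exponential of a Lie series. Hence, with $B_\theta:=W_T-W_{T-\theta}$,
$$
\mathsf S_{s,T}^{-1}\,\mathsf g_i\,\mathsf S_{s,T}=\sum_w(-1)^{k(w)}B^w_{T-s}\,\mathsf g_{[w,i]}.
$$
Here $k(w)$ is the length of $w$, and $\mathsf g_{[w,i]}$ is the nested commutator, which is homogeneous of degree $\|w\|+1$. Now $\Lambda[\mathsf S_{a,T}\mathsf g_{[w,i]}]_\ell$ is exactly the sum in \eqref{taylor} for $G=\cL_{[w,i]}\hat\pi$ and $N=\ell-1-\|w\|$. It differs from $\cL_{[w,i]}\hat\pi(T,X)$ by $O(\delta^{(\ell-\|w\|)/2})$ in every $L^p$. Since $B^w_{T-s}=O(\delta^{\|w\|/2})$ in every $L^p$, we obtain, using also \eqref{rem},
$$
\MD^i_s(\pi X_T)=\sum_{\|w\|<\ell}(-1)^{k(w)}B^w_{T-s}\,\cL_{[w,i]}\hat\pi(T,X)+\varrho^i_s,\qquad\big\|\,|\varrho|_{L^2(a,T)}\big\|_p\leq C\delta^{(\ell+1)/2}.
$$

By Brownian scaling, there is a variable $\lambda_\delta$ with the law of $\lambda$ such that
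$$
\int_0^\delta\Big(\sum_{\|w\|<\ell}c_wB^w_\theta\Big)^2d\theta\geq\lambda_\delta\,\delta^\ell\sum_{\|w\|<\ell}c_w^2
$$
for all real $c_w$ simultaneously. We may therefore use it with random coefficients. Assumption~\ref{hor2} yields
$$
\sigma^{t,\bx}\geq c_0\lambda_\delta^{1/2}\delta^{\ell/2}-|\varrho|_{L^2(a,T)}.
$$
Consequently, for every $p$,
$$
\PP\big(\sigma^{t,\bx}\leq\delta^{\ell/2+1/4}\big)\leq\PP\big(c_0\lambda^{1/2}\leq2\delta^{1/4}\big)+\PP\big(|\varrho|_{L^2(a,T)}\geq\delta^{\ell/2+1/4}\big)\leq C_p\delta^p,
$$
with constants independent of $t$ and $\bx$ in the chosen range.
\end{proof}

\section{Application to path-dependent PDEs}\label{s5}

For a bounded Borel function $g\colon\R^d\to\R$, let
$$
\varphi(t,\bx):=\E\big[g(\pi X_T^{t,\bx})\big]\qquad(t,\bx)\in[0,T]\times\BB.
$$
We use the left-sided time derivative introduced in \cite{Ros},
$$
\cD^-_t\varphi(t,\bx):=\lim_{\eta\to0^+}\frac{\varphi(t,\bx_{(t-\eta)\wedge\cdot})-\varphi(t-\eta,\bx)}{\eta}.
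$$

\begin{theorem}\label{kolm}
Suppose that Assumptions~\ref{hor} and~\ref{mem} hold, or that Assumption~\ref{hor2} holds.
\begin{enumerate}[(i)]
\item For $t<T$, $\varphi(t,\cdot)$ is $C^\infty$ on $\BB$ in the Fr\'echet sense. For $k\geq1$, $t\leq T-\tau$ and $|\bx|_\infty\leq R$,
\begin{equation}\label{smooth}
|D^k\varphi(t,\bx)|\leq C_{k,\tau,R}\,\|g(\pi X_T^{t,\bx})\|_2.
\end{equation}
\item Suppose also that $A=0$ and that the coefficients are continuous on $[0,T]\times\WW$. Then $\cD^-_t\varphi$ exists on $(0,T)\times\WW$, where
\begin{equation}\label{pde}
\cD_t^-\varphi+\partial_x\varphi(b)+\frac12\sum_{i=1}^m\partial_x^2\varphi(V_i,V_i)=0.
\end{equation}
Moreover, for $\bx\in\WW$ and $X=X^{t,\bx}$,
\begin{equation}\label{co}
g(\pi X_T)=\varphi(t,\bx)+\sum_{i=1}^m\int_t^T\partial_x\varphi(s,X)\big(V_i(s,X)\big)\,dW^i_s\qquad\PP\text{-a.s.}
\end{equation}
\end{enumerate}
\end{theorem}
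\begin{proof}
(i) Let first $g\in C_b^\infty$. By the chain rule, $\partial_{\bu_1}\cdots\partial_{\bu_k}\varphi(t,\bx)$ is a finite sum of terms $\E[\partial^\gamma g(\pi X_T)Z]$, where $Z$ is a product of derivatives of $\pi X_T$ in the directions $\bu_l$. By Theorem~\ref{main} or Theorem~\ref{drift}, the equation is nondegenerate. So \eqref{ibp} and Lemma~\ref{reg}(ii) give \eqref{smooth} for the G\^ateaux derivatives. These are bounded on balls, hence they are Fr\'echet derivatives.

For Borel $g$, take uniformly bounded $g_j\in C_b^\infty$ converging to $g$ almost everywhere. Since $\pi X_T^{t,\bx}$ has a density, \eqref{smooth} shows that the differentials of the corresponding $\varphi_j$ converge in norm at each $\bx$. They also stay bounded on balls. The claim follows.

(ii) Fix $(t,\bx)\in(0,T)\times\WW$. Let $\{\bu_j\}$ and $\{\bv_j\}$ be bounded in $\BB$, with $\bu_j$ supported in $[t-\eta_j,t)$ and $\eta_j\to0$. We first show that
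\begin{equation}\label{noatom}
D\varphi(t,\bx)(\bu_j)\to0,\qquad D^2\varphi(t,\bx)(\bu_j,\bv_j)\to0.
\end{equation}
The process $\partial_{\bu_j}X-\bu_j$ solves the linearized equation with zero initial value and forcing terms $Db(s,X)\bu_j$, $DV_i(s,X)\bu_j$. By Assumption~\ref{standing}(\ref{seq}) and dominated convergence, it tends to $0$ in every $L^p(\Omega,\BB)$. The forcing terms in the equation for $\partial_{\bu_j}\partial_{\bv_j}X$ are the values of $D^2b$, $D^2V_i$ at $(\partial_{\bu_j}X,\partial_{\bv_j}X)$. They tend to $0$ for the same reason, and so does $\partial_{\bu_j}\partial_{\bv_j}X$. This proves \eqref{noatom} for smooth $g$. The general case follows from \eqref{smooth}.

Let $\by:=\bx_{(t-\eta)\wedge\cdot}$ and $\Delta:=X^{t-\eta,\bx}_{t\wedge\cdot}-\by$. The flow property gives $\varphi(t-\eta,\bx)=\E[\varphi(t,\by+\Delta)]$. As $\eta\to0$, we have $\by\to\bx_{t\wedge\cdot}$ in $\BB$, $\|\,|\Delta|_\infty\|_p=O(\sqrt\eta)$ for all $p$, and $|\E\Delta|_\infty=O(\eta)$. By continuity of the coefficients,
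$$
\E\Delta_t=\eta\,b(t,\bx)+o(\eta),\qquad\Big\|\Delta_t-\sum_iV_i(t,\bx)(W^i_t-W^i_{t-\eta})\Big\|_2=o(\sqrt\eta).
$$
Taylor's formula on $\{|\Delta|_\infty\leq1\}$ and the boundedness of $\varphi$ give
$$
\varphi(t-\eta,\bx)-\varphi(t,\by)=D\varphi(t,\bx)(\E\Delta)+\tfrac12\E\big[D^2\varphi(t,\bx)(\Delta,\Delta)\big]+o(\eta).
$$
The path $\Delta-\Delta_t\one_{[t,T]}$ is supported in $[t-\eta,t)$. By \eqref{noatom}, we can replace $\Delta$ by $\Delta_t\one_{[t,T]}$ with an error $o(\eta)$. Dividing by $\eta$ gives \eqref{pde}.

The same expansion, to first order, gives
\begin{equation}\label{cov}
\E\big[\varphi(t,X^{t-\eta,\bx})(W^i_t-W^i_{t-\eta})\big]=\eta\,\partial_x\varphi(t,\bx)\big(V_i(t,\bx)\big)+o(\eta).
\end{equation}
Now write the bounded martingale $M_s:=\varphi(s,X)$, $s\in[t,T]$, as $\varphi(t,\bx)+\sum_i\int_t^s\zeta^i_rdW^i_r$. For $s\in(t,T)$ and small $\eta$,
$$
\frac1\eta\E\big[M_s(W^i_s-W^i_{s-\eta})\,\big|\,\cF_{s-\eta}\big]=\E\Big[\frac1\eta\int_{s-\eta}^s\zeta^i_rdr\,\Big|\,\cF_{s-\eta}\Big].
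$$
By the flow property and \eqref{cov}, the left-hand side tends a.s. to $\partial_x\varphi(s,X)(V_i(s,X))$ along any sequence $\eta\to0$. For a.e.\ $s$, the right-hand side tends to $\zeta^i_s$ in $L^2$, by Lebesgue's differentiation theorem and the left continuity of the filtration. This proves \eqref{co}.
\end{proof}

\section{The case of convolutions with Radon measures}\label{s6}

In \cite[Section 5]{Ros}, the drift depends on the convolution of the path with a Radon measure and the noise is additive. We can now allow such convolutions in degenerate diffusion coefficients. Let $\mu$ be a finite signed measure on $(0,T]$, and let $\Gamma$ be a compact operator on $H$ (for instance the identity, if $\dim H<\infty$). Set
$$
z(s,\bx):=\int_{(0,T]}\bx\big((s-r)^+\big)\mu(dr),\qquad V_i(s,\bx):=\Gamma v_i\big(s,\bx(s),z(s,\bx)\big).
$$
Here $v_i\colon[0,T]\times H\times H\to H$ is Borel and smooth in the last two variables, with all derivatives of order $n\geq0$ bounded. The generator $A$ and the drift $b$ are only required to satisfy Assumption~\ref{standing}.

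\begin{theorem}\label{radon}
Suppose that, for some $\ell$ and $c_0>0$, the fields $Z_i=\Gamma v_i(s,\cdot,z)$ satisfy
$$
\max_{|I|\leq\ell}|\xi\cdot\pi Z_I(x)|\geq c_0|\xi|\qquad\forall\xi\in\R^d,\ s\in[T/2,T],\ x,z\in H.
$$
Then, for every $\mu$, Assumptions~\ref{hor} and~\ref{mem} hold. In particular, $\pi X_T^{t,\bx}$ has a Schwartz density for all $t<T$ and $\bx\in\BB$, and Theorem~\ref{kolm} applies.
\end{theorem}
\begin{proof}
The map $z(s,\cdot)$ is linear and bounded, uniformly in $s$. So the $V_i$ satisfy Assumption~\ref{standing}, part (\ref{seq}) being a consequence of dominated convergence. For $s>0$ we have $z(s,v\one_{[s,T]})=0$. The frozen fields are thus translates of the $Z_i$, and Assumption~\ref{hor}(i) holds. Assumption~\ref{hor}(ii) follows from the compactness of $\Gamma$. Finally, if $\bu$ vanishes on $[0,s-\eta]$, then $|z(s,\bu)|\leq|\mu|((0,\eta])\,|\bu|_\infty$. Hence $\mathfrak m_\eta\leq C|\mu|((0,\eta])$, which tends to $0$.
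\end{proof}

\begin{remark}
The measure $\mu$ may be singular, or may have atoms accumulating at $0$, and its total variation on $(0,\eta]$ may decay arbitrarily slowly. An atom at $0$ is absorbed in the second argument of $v_i$.
\end{remark}

\end{document}
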